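\documentclass[letterpaper,10pt,journal,twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}

\title{Willems' Fundamental Lemma with System-Independent Constants and the Experiment Length It Requires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental lemma writes the trajectories of a linear system as linear combinations of recorded ones. Its usefulness for noisy data rests on the size of the coefficients, and existing bounds on them depend on the unknown system. We prove a version of the lemma with absolute constants. It holds for every system of order $n$ with spectral radius at most one, controllable or not, and for arbitrary initial states. For a prediction horizon $L$, it requires excitation of order $11n^2L$ and uses the recent past of the predicted trajectory as one more dataset. The ridge-regularized Hankel predictor then has error at most $\varepsilon(20+8\|\bar u\|/\alpha)$, where $\varepsilon$ is the noise level, $\alpha$ the excitation level and $\bar u$ the input. Unstable eigenvalues contribute an explicit factor. The order $n^2L$ cannot be lowered: for any number of datasets of length $T\geq20(n+L)$, the smallest achievable noise amplification is $\exp\Theta(n^2/T+n\sqrt{L/T})$, up to absolute factors. As an application, we obtain a data-driven predictive controller with an explicit noise tolerance.
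\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} fundamental lemma of Willems, Rapisarda, Markovsky and De Moor \cite{Willems} concerns a controllable linear system of order $n$ whose input is persistently exciting of order $n+L$. It states that the length $L$ windows of the recorded trajectory span all trajectories of that length. Van Waarde, De Persis, Camlibel and Tesi \cite{vW} gave a state-space proof and showed that the windows may come from many datasets, each as short as $n+L$. For exact data the order $n+L$ is also necessary \cite{Shakouri}.

These results underlie data-driven simulation \cite{MR}, predictive control \cite{DeePC} and feedback design \cite{DPT}. In practice the data are noisy, and the noise is multiplied by the coefficients of the linear combination. This has motivated quantitative versions of the lemma \cite{Coulson,BerberichQ}, regularized predictors \cite{Bridging}, prediction error bounds \cite{Kaviani} and robust stability theorems \cite{BerberichMPC}. Experiment design for noisy state data is studied in \cite{SetMem,Peregudin}.

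The constants in these robustness guarantees involve measures of controllability or observability, or small singular values of the data matrices. Such quantities can be arbitrarily unfavorable, and they are unknown when the experiment is designed. Much of the appeal of the original lemma is thereby lost, since its hypothesis on the data involves the input alone and serves all controllable systems at once. We ask whether a condition on the input can give the \emph{same} error bound for all systems, and how long the experiments must then be.

Our first contribution is such a bound. With excitation of order proportional to $n^2L$, every trajectory is a combination of recorded windows with small coefficients (Theorem~\ref{thm:lemma}). The usual ridge-regularized predictor consequently has an error proportional to the noise (Theorem~\ref{thm:noise}). Controllability, observability, the gain of the system and its initial states play no role. The system enters only through its eigenvalues outside the closed unit disc, and the constants are absolute if there are none.

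Our second contribution is a matching converse (Theorem~\ref{thm:law}). We determine the optimal noise amplification for datasets of length $T$, over all inputs and all estimators, up to absolute constants in front of and inside an exponential. It stays bounded if and only if $T$ is at least of order $n^2L$. At the length $n+L$ allowed by \cite{vW}, it is exponential in $n$, however many datasets are collected. To our knowledge, neither the uniform bound nor this threshold was known.

Several ingredients have precedents. Filtering with the characteristic polynomial is central to \cite{vW,BerberichQ}. For exact data, controllability was removed in \cite{Yu} for trajectories that continue a recorded one. We replace the characteristic polynomial by a multiple of it that is small on the unit circle, built from a polynomial of Hal\'asz \cite{Halasz}, see also \cite{BEK}. Filters acting on outputs spaced $L$ steps apart appear in \cite{SBR}, where the bounds depend on a Jordan basis and can be exponential in $n$. Estimating a free response with a filter learned from the signal itself is an idea of Nemirovski and Juditsky \cite{JN}. In that setting, which has no inputs, Ostrovskii \cite{Ostrovskii} found the optimal Euclidean norm of causal filters, and the scale $n^2$ is already visible there.

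Section~\ref{sec:lemma} contains the uniform lemma and Section~\ref{sec:noise} treats noisy data. The converse is proven in Section~\ref{sec:law}. Applications, including a closed-loop guarantee, follow in Section~\ref{sec:examples}, and Section~\ref{sec:concl} concludes.

\subsection{Notation}

We write $s_{[i,j]}$ for the stacked samples $s(i),\dots,s(j)$ of a signal $s$. The columns of the Hankel matrix $\mathcal H_k(s)$ are all windows of $k$ consecutive samples. For several signals, the \emph{mosaic-Hankel matrix} of depth $k$ places their Hankel matrices side by side. The Euclidean and spectral norms are denoted by $\|\cdot\|$, and the spectral radius by $\rho(\cdot)$.

A scalar polynomial $f(z)=\sum_{j=0}^d f_jz^j$ acts on signals by
\[
(fs)(t):=\sum_{j=0}^d f_j\,s(t-j).
\]
By Parseval's identity, this operation multiplies Euclidean norms by at most $\|f\|_\infty:=\max_{|z|=1}|f(z)|$. The following notion combines those of \cite{vW} and \cite{Coulson}.

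\begin{definition}
Let $\alpha>0$. The inputs $u^i_{[0,T_i-1]}$, $i=1,\dots,q$, with $T_i\geq k$, are \emph{collectively $\alpha$-exciting of order $k$} if their mosaic-Hankel matrix $H$ of depth $k$ satisfies $HH^\top\succeq\alpha^2I$.
\end{definition}

\section{A fundamental lemma with bounded coefficients}
\label{sec:lemma}

Consider the system
\begin{subequations}\label{sys}
\begin{align}
x(t+1)&=Ax(t)+Bu(t),\\
y(t)&=Cx(t)+Du(t),
\end{align}
\end{subequations}
with $x(t)\in\mathbb R^n$, $u(t)\in\mathbb R^m$ and $y(t)\in\mathbb R^p$. Only an upper bound $n\geq1$ on the order is needed, since dummy states with eigenvalue zero can be added. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and let $a(z):=\prod_i(1-\lambda_iz)$. Fix a horizon $L\geq1$ and a memory $d\geq n+L-1$.

\begin{definition}
An \emph{annihilator} is a real polynomial $f=ab$, with $b$ a polynomial of degree at most $d-n$, such that
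\begin{equation}\label{gap}
f_0=1,\qquad f_1=\dots=f_{L-1}=0.
\end{equation}
We denote by $\Gamma$ the minimum of $\|f\|_\infty$ over all annihilators.
\end{definition}

Annihilators exist: take for $b$ the Taylor polynomial of $1/a$ of degree $L-1$. Clearly $\Gamma\geq1$. Since $\lambda^df(1/\lambda)$ is a multiple of the characteristic polynomial of $A$, the Cayley--Hamilton theorem gives $\sum_jf_jA^{d-j}=0$. Hence a trajectory with zero input on $[t-d,t]$ satisfies
\begin{equation}\label{kill}
(fx)(t)=0,\qquad (fy)(t)=0.
\end{equation}

The annihilator of lowest degree can have a norm that is exponential in $n$. The next lemma shows that a longer memory removes this growth for every spectrum. Put
\[
\beta:=\prod_{i=1}^n\max\{1,|\lambda_i|\}^L ,
\]
so that $\beta=1$ whenever $\rho(A)\leq1$.

\begin{lemma}\label{lem}
The following statements hold.

(i) If $d\geq5n^2L$, then $\Gamma\leq2\beta$.

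(ii) If $\rho(A)\leq1$ and $d\geq4(n+L)$, then
\[
\Gamma\leq3\exp\big(7n^2/d+11n\sqrt{L/d}\,\big).
\]
\end{lemma}

The proof starts from a form of Hal\'asz's lemma \cite{Halasz}, which we derive for completeness.

\begin{IEEEproof}
Let $R\geq2$ be an integer. We claim that there is a real polynomial $\varphi$ of degree at most $R-1$, without zeros in the open unit disc, such that
\begin{equation}\label{halasz}
\varphi(0)=1,\qquad\varphi(1)=0,\qquad\|\varphi\|_\infty\leq e^{\pi/R}.
\end{equation}
The function $Q(\theta):=1-\sin^2(R\theta)/(R^2\sin^2\theta)$ is a cosine polynomial of degree $R-1$ in $2\theta$, with $0\leq Q\leq1$ and $Q(0)=0$. Put $\kappa:=\pi/R$ and recall the identity
\[
\frac{R^2}{\sin^2R\theta}=\sum_{j=0}^{R-1}\frac1{\sin^2(\theta+j\kappa)}.
\]
Two of the angles $\theta+j\kappa$ lie within $\kappa$ of a multiple of $\pi$, and one of them has $j\neq0$. The sum is therefore at least $1/\sin^2\theta+1/\kappa^2$, which gives
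\[
Q(\theta)\geq\frac{\sin^2\theta}{\sin^2\theta+\kappa^2}.
\]
We have $4(\sin^2\theta+\sinh^2\sigma)=|e^\sigma-e^{-\sigma}e^{2\mathrm i\theta}|^2$. For $\sigma\geq0$, the logarithm of this function has mean $2\sigma$. So the mean of $\log Q$ is at least $-2\arsinh\kappa\geq-2\kappa$.

By the Fej\'er--Riesz theorem, $Q(\theta)=|\varphi_0(e^{2\mathrm i\theta})|^2$ for a real polynomial $\varphi_0$ of degree at most $R-1$ with no zeros in the open disc. Jensen's formula gives $|\varphi_0(0)|\geq e^{-\kappa}$. Thus $\varphi:=\varphi_0/\varphi_0(0)$ satisfies \eqref{halasz}. We write $\varphi(w)=(1-w)\tilde\varphi(w)$.

To prove (i), take $R=5n$. Let $\mu_i:=\lambda_i$ if $|\lambda_i|\leq1$, and $\mu_i:=1/\bar\lambda_i$ otherwise. Define
\[
f(z):=\prod_{i=1}^n\big(1-(\lambda_iz)^L\big)\,\tilde\varphi\big((\mu_iz)^L\big).
\]
This is a real polynomial in $z^L$ with $f(0)=1$, so \eqref{gap} holds. It is divisible by $a$, and the quotient has degree at most $nL(R-1)-n\leq d-n$. For $|z|=1$,
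\[
|1-(\lambda_iz)^L|=\max\{1,|\lambda_i|\}^L\,|1-(\mu_iz)^L|.
\]
Since $|\mu_i|\leq1$, the maximum principle and \eqref{halasz} give $\|f\|_\infty\leq\beta e^{\pi/5}<2\beta$.

To prove (ii), take $R=\lceil d/(2n)\rceil\geq2$ and put $\Lambda:=\pi n/R\leq2\pi n^2/d$. The real polynomial $F(z):=\prod_i\varphi(\lambda_iz)$ has no zeros in the open disc. It satisfies $F(0)=1$ and $\|F\|_\infty\leq e^\Lambda$. Harnack's inequality for the nonnegative harmonic function $\Lambda-\log|F|$ yields
\[
|1/F(z)|\leq e^{2\Lambda r/(1-r)}\qquad\text{for }|z|=r<1.
\]
Let $\psi$ be obtained from the Taylor series of $1/F$ by multiplying the $j$th coefficient by
\[
2\max\{0,1-\tfrac j{2L}\}-\max\{0,1-\tfrac jL\}.
\]
This factor equals one for $j\leq L$ and zero for $j\geq2L$. Hence $f:=F\psi$ satisfies \eqref{gap}. Moreover, $f/a$ is a polynomial of degree at most $n(R-2)+2L-1\leq d-n$.

Fej\'er means do not increase the maximum modulus on a circle, so $|\psi|\leq3e^{2\Lambda r/(1-r)}$ on $|z|=r$. The maximum principle for $\psi(z)/z^{2L}$ on $|z|\geq r$ then gives
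\[
\|\psi\|_\infty\leq3r^{-2L}e^{2\Lambda r/(1-r)}.
\]
With $1/r=1+\sqrt{\Lambda/L}$ we obtain $\|f\|_\infty\leq3e^{\Lambda+4\sqrt{\Lambda L}}$, which implies (ii).
\end{IEEEproof}

Now let $(u^i,x^i,y^i)$, $i=1,\dots,q$, be trajectories of \eqref{sys} on $[0,T_i-1]$ with arbitrary initial states. Let $(\bar u,\bar x,\bar y)$ be a further trajectory on $[-2d,L-1]$, to be thought of as the one we wish to predict. Its restriction to the past $[-2d,-1]$ will serve as dataset number $0$. We denote by $U$ and $Y$ the mosaic-Hankel matrices of depth $d+L$ of the inputs and outputs of datasets $0,1,\dots,q$. Throughout, $\|\bar u\|$ is the norm of $\bar u_{[-2d,L-1]}$.

\begin{theorem}\label{thm:lemma}
Assume that $u^1,\dots,u^q$ are collectively $\alpha$-exciting of order $2d+L$. Then the following statements hold.

(i) For $0\leq K<L$, let $Z$ be the matrix whose columns are all vectors $(x^i(t),u^i_{[t,t+L-K-1]})$ in datasets $1,\dots,q$. With $W_K:=\sum_{j<K}A^jBB^\top(A^j)^\top$, we have
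\[
ZZ^\top\succeq\frac{\alpha^2}{\Gamma^2}\diag(W_K,I).
\]

(ii) For every trajectory $(\bar u,\bar x,\bar y)$ there is a vector $g$ such that
\begin{equation}\label{rep}
\begin{bmatrix}\bar u_{[-d,L-1]}\\ \bar y_{[-d,L-1]}\end{bmatrix}=\begin{bmatrix}U\\Y\end{bmatrix}g,\qquad
\|g\|\leq\Gamma\Big(1+\frac{\|\bar u\|}{\alpha}\Big).
\end{equation}
If the trajectory vanishes on $[-2d,-1]$, then dataset $0$ is not needed and one can take $\|g\|\leq\Gamma\|\bar u\|/\alpha$.
\end{theorem}

The two statements parallel those of \cite[Thm.~2]{vW}. For $d=5n^2L$ and $\rho(A)\leq1$, the required order is at most $11n^2L$ and $\Gamma\leq2$. The first statement then says that the data Gramian dominates $\alpha^2/4$ times the controllability Gramian, whatever the initial states are. In the second, dataset $0$ supplies the modes that the experiments excited weakly or not at all. This is why no measure of controllability appears.

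\begin{IEEEproof}
Let $f$ be an annihilator with $\|f\|_\infty=\Gamma$. By the excitation assumption, there are coefficients $c^i_\tau$, with $1\leq i\leq q$ and $0\leq\tau\leq T_i-2d-L$, such that $\|c\|\leq\|\bar u\|/\alpha$ and the signals
\[
s^\circ(t):=\sum_{i,\tau}c^i_\tau\,s^i(\tau+2d+t),\qquad s\in\{u,x,y\},
\]
satisfy $u^\circ=\bar u$ on $[-2d,L-1]$. By linearity, $(u^\circ,x^\circ,y^\circ)$ is a trajectory. Its difference with $(\bar u,\bar x,\bar y)$ has zero input. So \eqref{kill} gives $f\bar s=fs^\circ$ on $[-d,L-1]$ for all three signals. In view of \eqref{gap}, this reads
\begin{equation}\label{split}
\bar s(t)=(fs^\circ)(t)-\sum_{j=L}^df_j\,\bar s(t-j),\quad t\in[-d,L-1].
\end{equation}

The windows $\bar s_{[-d-j,L-1-j]}$, $j=L,\dots,d$, are exactly the columns contributed by dataset $0$. Their coefficients in \eqref{split} have norm at most $\|f\|_\infty=\Gamma$. The first term of \eqref{split} equals
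\[
\sum_{i=1}^q\sum_{\sigma=0}^{T_i-d-L}g^i_\sigma\,s^i(\sigma+d+t),\qquad g^i_\sigma:=\sum_{\tau+d-j=\sigma}f_jc^i_\tau .
\]
Each $g^i$ is the convolution of $c^i$ with the reversal of $f$. These coefficients therefore have total norm at most $\Gamma\|c\|\leq\Gamma\|\bar u\|/\alpha$. If the past of the trajectory is zero, the sum in \eqref{split} vanishes. This proves (ii).

For (i), take a trajectory that is zero before time $0$, so that $\bar x(0)=0$. Then $(\bar x(K),\bar u_{[K,L-1]})=G\bar u_{[0,L-1]}$ for a matrix $G$ with $GG^\top=\diag(W_K,I)$. Reading \eqref{split} at the times $K,\dots,L-1$ shows that this vector equals $Zg'$ for some $g'$ with $\|g'\|\leq\Gamma\|\bar u\|/\alpha$. Take the inner product with any vector $\xi$ and maximize over $\|\bar u\|=1$. This gives $\|G^\top\xi\|\leq(\Gamma/\alpha)\|Z^\top\xi\|$, which is (i).
\end{IEEEproof}

\section{Extension to noisy datasets}
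\label{sec:noise}

Suppose now that the outputs of all datasets, including dataset $0$, are measured with additive noise. Instead of $Y$ we observe
\begin{equation}\label{noise}
\begin{bmatrix}Y_{\rm p}\\Y_{\rm f}\end{bmatrix}=Y+V,\qquad\|V\|\leq\varepsilon,
\end{equation}
where $V$ is the mosaic-Hankel matrix of the noise and $\varepsilon>0$ is known. The matrix $Y_{\rm p}$ consists of the first $d$ block rows. The noise is otherwise arbitrary. Let $y_{\rm ini}$ be the measured version of $\bar y_{[-d,-1]}$.

To predict the response to a future input $\bar u_{[0,L-1]}$, we solve the ridge-regularized problem that is familiar from data-driven predictive control \cite{Bridging}:
\begin{equation}\label{ridge}
\begin{aligned}
\text{minimize }\ &\|Y_{\rm p}g-y_{\rm ini}\|^2+\varepsilon^2\|g\|^2\\
\text{subject to }\ &Ug=\bar u_{[-d,L-1]}.
\end{aligned}
\end{equation}
With $\hat g$ the minimizer, the prediction is $\hat y:=Y_{\rm f}\hat g$. It is an affine function of the future input.

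\begin{theorem}\label{thm:noise}
Assume \eqref{noise}, and let $u^1,\dots,u^q$ be collectively $\alpha$-exciting of order $2d+L$. Then the following statements hold for every trajectory $(\bar u,\bar x,\bar y)$.

(i) Every $g$ with $Ug=\bar u_{[-d,L-1]}$ satisfies
\[
\|Y_{\rm f}g-\bar y_{[0,L-1]}\|\leq\Gamma\big(\|Y_{\rm p}g-y_{\rm ini}\|+\varepsilon\|g\|+\varepsilon\big).
\]

(ii) The prediction obtained from \eqref{ridge} satisfies
\begin{equation}\label{main}
\|\hat y-\bar y_{[0,L-1]}\|\leq\Gamma^2\varepsilon\Big(5+\frac{2\|\bar u\|}{\alpha}\Big).
\end{equation}
\end{theorem}

For $d=5n^2L$ and $\rho(A)\leq1$, the error is thus at most $\varepsilon(20+8\|\bar u\|/\alpha)$. The noise need not be small, and the regularization weight requires no tuning. Statement (i) is a certificate that can be evaluated for any feasible $g$, however it was found.

\begin{IEEEproof}
Let $f$ be an annihilator with $\|f\|_\infty=\Gamma$. Let $v_{\rm ini}$ be the noise in $y_{\rm ini}$. It is part of a column of $V$, so $\|v_{\rm ini}\|\leq\varepsilon$. Regard
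\[
r:=\begin{bmatrix}r_{\rm p}\\r_{\rm f}\end{bmatrix}:=\begin{bmatrix}y_{\rm ini}-Y_{\rm p}g\\ \bar y_{[0,L-1]}-Y_{\rm f}g\end{bmatrix}
\]
as a signal on $[-d,L-1]$. Then
\[
r=(\bar y_{[-d,L-1]}-Yg)+(v_{\rm ini},0)-Vg.
\]
The first term is the output of a trajectory with zero input. By \eqref{kill}, the norm of $fr$ on $[0,L-1]$ is therefore at most $\Gamma(\varepsilon+\varepsilon\|g\|)$. By \eqref{gap}, on the same interval $fr$ is the sum of $r_{\rm f}$ and the result of applying $f$ to $(r_{\rm p},0)$. Hence $\|r_{\rm f}\|\leq\Gamma(\|r_{\rm p}\|+\varepsilon+\varepsilon\|g\|)$, which is (i).

Let $g^\circ$ be the vector in \eqref{rep} and put $\eta:=\|g^\circ\|$. It is feasible for \eqref{ridge}, and $\|Y_{\rm p}g^\circ-y_{\rm ini}\|\leq\varepsilon(1+\eta)$. By optimality of $\hat g$,
\begin{align*}
\|Y_{\rm p}\hat g-y_{\rm ini}\|+\varepsilon\|\hat g\|&\leq\varepsilon\sqrt{2(1+\eta)^2+2\eta^2}\\
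&\leq2\varepsilon(1+\eta).
\end{align*}
By (i), the prediction error is at most $\Gamma\varepsilon(3+2\eta)$. Now \eqref{main} follows from \eqref{rep} and $\Gamma\geq1$.
\end{IEEEproof}

Some dependence on unstable eigenvalues is unavoidable, even if the model is known. For $x(t+1)=\lambda x(t)$ and $y=x$ with $\lambda>1$, the responses $\pm\varepsilon(\lambda-1)\lambda^t$ have past samples whose absolute values sum to at most $\varepsilon$. Both can be hidden by noise satisfying \eqref{noise}. Any predictor therefore errs by at least $\varepsilon(1-1/\lambda)\beta$ on one of them.

If the inputs are also measured with noise, Theorem~\ref{thm:lemma} still gives a uniform description of the behavior. Let $\tilde H$ be the measured version of the stacked matrix in \eqref{rep}, with an error of norm at most $\varepsilon$, and let $\alpha$ refer to the applied inputs. Every vector $\tilde Hg$ is within $\varepsilon\|g\|$ of a trajectory. Conversely, the window in \eqref{rep} is within $\varepsilon\|g\|$ of $\tilde Hg$ for a vector $g$ obeying the bound stated there.

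\section{The required length of the datasets}
\label{sec:law}

We now show that the order $n^2L$ is dictated by the problem. Consider the systems \eqref{sys} with $m=p=1$, order at most $n$ and $\rho(A)\leq1$. Let $\mathcal T_L$ be the Toeplitz matrix that maps an input of length $L$ to the response from rest.

An experimenter may choose any finite number of inputs $u^i$, each of length at most $T$. The initial states are unknown and arbitrary. The output noise satisfies $\|v^i\|_1\leq\nu\|u^i\|_1$ for a known $\nu>0$. From the data, an estimate $\hat{\mathcal T}$ is formed by any method. We define the \emph{noise amplification}
\[
\mathcal A(T):=\inf\ \sup\ \|\hat{\mathcal T}-\mathcal T_L\|/\nu .
\]
The infimum is over inputs and estimators, and the supremum is over systems, initial states and noise. Finally, let
\[
\Phi:=\frac{n^2}{T}+n\sqrt{\frac LT}.
\]

\begin{theorem}\label{thm:law}
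Let $T\geq\max\{n,L\}$. Then the following statements hold.

(i) There is a minimal system of order at most $n$, with all eigenvalues equal to one, such that
\[
\|\mathcal T_L\|\geq\max\Big\{\tfrac14\sinh^2\big(\tfrac n4\sqrt{L/T}\,\big),\ e^{n^2/(8T)}-1\Big\},
\]
while for every input of length at most $T$, some initial state gives $\|y\|_s\leq\|u\|_s$ for all $s\in[1,\infty]$.

(ii) We have $\mathcal A(T)\geq\max\{1,\frac16e^{\Phi/16}\}$.

(iii) If $T\geq20(n+L)$, then $\mathcal A(T)\leq18e^{70\Phi}$. If $T\geq22n^2L$, then $\mathcal A(T)\leq8$. Both bounds are achieved by \eqref{ridge} with a single dataset.
\end{theorem}

Since $\Phi$ is bounded exactly when $n^2L/T$ is, datasets of length proportional to $n^2L$ are necessary and sufficient for a bounded amplification. At that length, ridge regression is within a factor $8$ of the best possible method. The choice of the $1$-norm matters little. The lower bound holds for every $s$-norm by (i), and the upper bounds hold for every $s$-norm after multiplication by $T$.

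\begin{IEEEproof}
We first associate a system with any nonzero real polynomial $h$ of degree less than $n$ that satisfies
\begin{equation}\label{small}
\sum_{j=1}^{T-1}|h(-j)|\leq1.
\end{equation}
Take as state space the polynomials of degree at most $\deg h$. Let $A$ be the shift $\xi(\cdot)\mapsto\xi(\cdot+1)$, let $C$ be evaluation at zero, and put $B=h(\cdot+1)$ and $D=h(0)$. This system is minimal, its eigenvalues are equal to one, and its Markov parameters are $h(0),h(1),\dots$.

Given an input on $[0,T'-1]$ with $T'\leq T$, choose the initial state $x(0)=-\sum_\tau u(\tau)h(\cdot-\tau)$. The output on $[0,T'-1]$ is
\[
y(t)=-\sum_{\tau=t+1}^{T'-1}h(t-\tau)u(\tau).
\]
Young's inequality and \eqref{small} give $\|y\|_s\leq\|u\|_s$. To prove (i), it remains to exhibit one polynomial $h$ for each of the two lower bounds. Put $N:=\lceil n/2\rceil$, so that $2N-2<n$.

For the first bound, let $P$ be the polynomial of degree $N-1$ defined by $P(\cos\theta)=(1-\cos N\theta)/(1-\cos\theta)$. On $[-1,1)$ we have $0\leq P(\xi)\leq\min\{N^2,2/(1-\xi)\}$. Define
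\[
h(t):=\frac1{4TN^2}\,P\Big(1+\frac{2t+1}T\Big)^2 .
\]
Condition \eqref{small} holds because
\begin{align*}
\sum_{j\geq1}\min\Big\{N^4,\frac{T^2}{(j-\frac12)^2}\Big\}
&\leq2\int_0^\infty\min\Big\{N^4,\frac{T^2}{\tau^2}\Big\}\,d\tau\\
&=4TN^2.
\end{align*}
All zeros of $P$ lie in $[-1,1)$, so $h$ is nondecreasing and convex for $t\geq-\frac12$. We test $\mathcal T_L$ on the constant unit vector and apply Jensen's inequality:
\[
\|\mathcal T_L\|\geq\frac1L\sum_{j=0}^{L-1}(L-j)h(j)\geq\frac{L+1}2\,h\Big(\frac{L-1}3\Big).
\]
For $\tau>0$ we have $P(1+2\tau/T)=(T/\tau)\sinh^2(N\arsinh\sqrt{\tau/T})$. Since $\frac{L-1}3+\frac12\geq\frac L3$, it follows that
\begin{equation}\label{explicit}
\|\mathcal T_L\|\geq\frac{9T}{8LN^2}\sinh^4\Big(N\arsinh\sqrt{\frac L{3T}}\Big).
\end{equation}
Put $\zeta:=N\sqrt{L/T}$. As $L\leq T$, the argument of $\sinh$ in \eqref{explicit} is at least $\zeta/2$. Using $\sinh(\zeta/2)\geq\zeta/2$, we get $\|\mathcal T_L\|\geq\frac9{32}\sinh^2(\zeta/2)$. This gives the first bound.

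For the second bound we use the Hahn polynomials ${}_3F_2(-j,j+1,-\xi;1,1-T;1)$, $0\leq j<T$. They are orthogonal for the counting measure on $\{0,\dots,T-1\}$, with squared norms $T\pi_j/(2j+1)$, where $\pi_j:=\prod_{i=1}^j\frac{T+i}{T-i}$; see \cite[Sec.~9.5]{KLS}. By the Chu--Vandermonde identity, their values at $\xi=-1$ are $\pi_j$. The orthonormal polynomials $P_j$ therefore satisfy $P_j(-1)^2=(2j+1)\pi_j/T$. The sum of these values telescopes:
\[
S:=\sum_{j<N}P_j(-1)^2=\prod_{i=0}^{N-1}\frac{T+i+1}{T-i}-1.
\]
Since $\log\frac{T+i+1}{T-i}\geq\frac{2i+1}{T+i+1}\geq\frac{2i+1}{2T}$, we have $S\geq e^{N^2/(2T)}-1$. Define
\[
h(t):=\frac1S\Big(\sum_{j<N}P_j(-1)P_j(-1-t)\Big)^2 .
\]
Orthonormality gives $\sum_{j=1}^Th(-j)=1$, and $\|\mathcal T_L\|\geq h(0)=S$. This proves (i).

For (ii), multiply the output of the system in (i) by $\nu$ or by $-\nu$. In both cases, and for any inputs, there are initial states and admissible noise for which all measured outputs are zero. Every estimate thus has error at least $\nu\|\mathcal T_L\|$ for one of the two systems. The same argument for the static systems $y=\pm\nu u$ gives $\mathcal A\geq1$. Together with (i), these bounds imply
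\[
e^{\frac n2\sqrt{L/T}}\leq16\mathcal A+2\leq18\mathcal A,\qquad e^{n^2/(8T)}\leq2\mathcal A.
\]
Multiplying the two inequalities and taking square roots proves (ii).

For (iii), put $k:=2d+L$ and use one input of length $2k-1$, equal to one at time $k-1$ and zero elsewhere, as in \cite{Alsalti}. It is $1$-exciting of order $k$, and $\|V\|\leq\|v^1\|_1\leq\nu$. Apply \eqref{ridge} with $\varepsilon=\nu$ to trajectories with zero past. The prediction is then a linear map $\hat{\mathcal T}$ of the future input. Letting $\|\bar u\|\to\infty$ in \eqref{main} gives $\|\hat{\mathcal T}-\mathcal T_L\|\leq2\Gamma^2\nu$.

If $T\geq22n^2L$, take $d=5n^2L$ and use Lemma~\ref{lem}(i). If $T\geq20(n+L)$, take $d=\lceil T/5\rceil$ and use Lemma~\ref{lem}(ii). In both cases $2k-1\leq T$, and the stated bounds follow.
\end{IEEEproof}

The lower bound also applies when inputs are chosen as functions of earlier measurements, because the measurements in the proof are identically zero.

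\section{Examples of application}
\label{sec:examples}

\subsection{Many short datasets}

Take $n=L=40$. By \cite[Thm.~2]{vW}, exact datasets of length $T=80$ determine all trajectories of length $40$ of any controllable system of this order, provided that they are collectively persistently exciting of order $80$. For these values, the right-hand side of \eqref{explicit} exceeds $2\cdot10^{10}$. After scaling, we obtain a minimal system with $\|\mathcal T_L\|>2$ that cannot be told from its negative at a relative noise level of $10^{-10}$. This holds for any number of such datasets and for any inputs. Replacing $h(t)$ by $r^th(t)$, with $r$ slightly below one, gives the same phenomenon for an asymptotically stable system.

The obstruction is caused by the unknown initial states, which may be large. It disappears if every experiment is known to start from rest. It is relevant when a record is cut into fragments that are treated as unrelated datasets, as is done for missing samples in \cite{vW}.

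\subsection{Predictive control with an explicit noise tolerance}

Write $w:=(u,y)$ for the true signals. Assume that there are an integer $\ell\geq1$ and a number $\gamma\geq1$ such that every trajectory of \eqref{sys} on $[-\ell,-1]$ has a continuation with
\begin{equation}\label{cost}
\|w_{[0,\infty)}\|\leq\gamma\|w_{[-\ell,-1]}\|.
\end{equation}
Every stabilizable system satisfies this for $\ell=n$ and some $\gamma$, since the last $n$ samples of $w$ determine the observable part of the state linearly. The number $\gamma$ measures how hard the system is to control when its model is known. Put
\[
M:=\lceil16\gamma^2\rceil,\qquad L:=M\ell,\qquad d:=5n^2L.
\]

The controller first applies zero input for $2d$ steps. It then proceeds in rounds, each of which uses the latest $2d$ samples as dataset $0$:
\begin{enumerate}
\item Choose the future input $u\in\mathbb R^{mL}$ that minimizes $\|(u,\hat y)\|$, with $\hat y$ given by \eqref{ridge}.
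\item Split the horizon into $M$ blocks of length $\ell$, and select a block on which $(u,\hat y)$ has the smallest norm.
\item Apply $u$ up to the end of that block.
\end{enumerate}

\begin{theorem}\label{thm:control}
Assume \eqref{cost}, let $u^1,\dots,u^q$ be collectively $\alpha$-exciting of order $2d+L$, and let \eqref{noise} hold in every round. If
\begin{equation}\label{tol}
\frac\varepsilon\alpha\leq\frac1{300\,\Gamma^2n\gamma^2},
\end{equation}
then, from every initial state, $w(t)$ converges exponentially to the ball of radius $30\gamma\Gamma^2\varepsilon$ about the origin.
\end{theorem}

Here $\Gamma\leq2\beta$. For $\rho(A)\leq1$, a noise-to-excitation ratio of $1/(1200n\gamma^2)$ is thus tolerated by all systems that satisfy \eqref{cost}. This can be checked before the experiment. The proof combines \eqref{main} with the long-horizon argument of model predictive control \cite{Grimm}.

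\begin{IEEEproof}
Put $e:=5\Gamma^2\varepsilon$, $\theta:=2\Gamma^2\varepsilon/\alpha$ and $J:=2d/\ell=10n^2M$. Since $M\leq17\gamma^2$ and $J\geq160$, condition \eqref{tol} gives
\[
\theta\gamma\sqrt J\leq0.1,\qquad\theta\leq\theta\gamma\leq0.01.
\]
Let $c_j$ be the optimal value in round $j\geq0$, and put $c_j:=0$ for $j<0$. At the start of round $j$, let $a_j$ be the norm of the last $\ell$ samples of $w$, and let $b_j$ be the norm of the last $2d$ inputs.

By \eqref{main}, the prediction error for any future input $u$ is at most $E_j+\theta\|u\|$, where $E_j:=e+\theta b_j$. Comparison with the input from \eqref{cost} gives
\[
c_j\leq(1+\theta)\gamma a_j+E_j.
\]
The chosen input has norm at most $c_j$. The predicted norm on the selected block is at most $c_j/\sqrt M$. Therefore
\[
a_{j+1}\leq\Big(\frac1{4\gamma}+\theta\Big)c_j+E_j.
\]
Each round lasts at least $\ell$ steps, so the last $2d$ inputs come from at most $J$ rounds. With $m_j:=\max_{j-J\leq i\leq j}c_i$, both $E_j$ and $E_{j+1}$ are at most $e+\theta\sqrt J\,m_j$. Combining these inequalities yields
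\begin{align*}
c_{j+1}&\leq0.27c_j+2.01\gamma\big(e+\theta\sqrt J\,m_j\big)\\
&\leq\tfrac12m_j+2.01\gamma e.
\end{align*}
By induction, $c_j\leq2^{-j/(J+1)}c_0+4.02\gamma e$. During round $j$, the norm of $w$ is at most $(1+\theta)c_j+E_j\leq1.11m_j+e$. This is bounded by $6\gamma e=30\gamma\Gamma^2\varepsilon$ plus a term that decays exponentially in $j$. Since each round lasts at most $L$ steps, the theorem follows.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}

For exact data, the fundamental lemma needs excitation of order $n+L$. We have shown that the corresponding order for noisy data is $n^2L$. At that order, the lemma holds with absolute constants for all systems of spectral radius at most one, without controllability, and ridge regression turns it into a predictor with a uniform error bound. Below that order, no choice of inputs, number of datasets or estimator avoids an amplification that is exponential in $n^2/T+n\sqrt{L/T}$.

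Our prediction and control bounds concern worst-case output noise, and the numerical constants have not been optimized. For systems with eigenvalues outside the unit disc, we have proven an upper bound proportional to $\beta^2$ and a lower bound proportional to $\beta$. The sharp dependence on these eigenvalues remains open.

\end{document}
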